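\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=22truemm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\sg}{\sigma_g^{(N)}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
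\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Modularity and reciprocity of signatures in $\SU(N)$-TQFT]{Modularity and reciprocity of signatures in $\SU(N)$-TQFT for every rank and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge2$ and $g\ge2$. We prove that the signature of $\SU(N)$-TQFT for a closed surface of genus $g$, as a function of the root of unity $e^{\pi ix}$, is a matrix coefficient of a finite-dimensional representation of $\SL_2(\Z)$. We deduce an explicit reciprocity law of optimal order under $x\mapsto x/(2x+1)$. These results extend to every rank and genus the modularity that Murakami established for $N=g=2$. The proof expresses the signature as a weighted intersection number in the Ruijsenaars--Schneider phase space.
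\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vector spaces of a Witten--Reshetikhin--Turaev TQFT carry Hermitian forms, whose signatures depend on the choice of a root of unity. In this paper, we show that for $\SU(N)$ this dependence is governed by the modular group.

Let $x=r/p$ be in lowest terms, with $r$ odd and $p>N$. We write $\sg(x)$ for the signature of $\SU(N)$-TQFT of level $p-N$ at $q=e^{\pi ix}$ on a closed surface of genus $g$ (see Section \ref{sec:sign}). For $r=1$ it is the Verlinde dimension.

For $N=2$, these numbers go back to Blanchet--Habegger--Masbaum--Vogel \cite[Remark 4.12]{BHMV}. Deroin--March\'e \cite{DM} encoded them in a Frobenius algebra, which March\'e \cite{Ma} related to two-bridge knots. Murakami \cite{Mu} proved the formula
\begin{equation}\label{eq:Mu}
\sigma_2^{(2)}\left(\frac{x}{2x+1}\right)-\sigma_2^{(2)}(x)=2r^2+2rp+p^2-1\qquad(0<r<p,\ r,p\text{ odd}),
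\end{equation}
conjectured by March\'e--Masbaum \cite{MM}. His proof starts from a trigonometric formula that is special to $N=g=2$. For $N=2$ and any $g$, March\'e--Yoon \cite{MY} showed that the signature is a polynomial in odd $j$ along sequences $(a+bj)/(c+dj)$ attached to elements of $\Gamma(2)$. In higher rank, the related Hodge numbers at a fixed root of unity were studied by Belkale--Fakhruddin--Mukhopadhyay \cite{BFM} and Godfard \cite{Go}. We know of no earlier reciprocity law for $N\ge3$.

Formula \eqref{eq:Mu} says that $\smat{1&0\\2&1}$ acts linearly on the vector $(\sigma_2^{(2)},r^2,rp,p^2,1)$. Our main theorem provides such a vector for all $N$ and $g$, and for the full modular group. Let $\mathcal P$ be the set of primitive column vectors $(r,p)\in\Z^2$.

\begin{thm}\label{thm:main}
For all $N\ge2$ and $g\ge2$, there exist a representation $\rho\colon\SL_2(\Z)\to\GL_R(\Q)$ and a map $\Phi\colon\mathcal P\to\Q^R$ such that
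\[
\Phi(\gamma\xi)=\rho(\gamma)\Phi(\xi)\qquad(\gamma\in\SL_2(\Z),\ \xi\in\mathcal P),
\]
and such that the first component of $\Phi(r,p)$ is $\sg(r/p)$ whenever $r$ is odd and $p>N$.
\end{thm}

For $x\mapsto x/(2x+1)$, the auxiliary components can be eliminated explicitly.

\begin{thm}\label{thm:recip}
Let $N\ge2$, $g\ge2$ and $d=(g-1)(N^2-1)$. For every $x=r/p>0$ with $r$ odd and $p>N$, we have
\[
\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\,\sg\left(\frac{x}{2jx+1}\right)=0.
\]
This fails if $d$ is replaced by a smaller number.
\end{thm}

\begin{cor}\label{cor:main}
Fix $N\ge 2$ and $g\ge 2$.
\begin{enumerate}
\item There is an even $m>0$ such that $\sg\bigl(\frac{r+jmr'}{p+jmp'}\bigr)$ is a polynomial of degree at most $d$ in $j\ge0$, whenever $r$ is odd, $p>N$, $p'>0$ and $rp'-r'p=\pm1$.
\item For $0<r<p$, one can compute $\sg(r/p)$ in $O(\log p)$ arithmetic operations.
\end{enumerate}
\end{cor}

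Our argument does not compute $\rho$ or its dimension, so it does not replace the explicit evaluation \eqref{eq:Mu}. We do not treat marked points or other Lie types.

The proof has three ingredients. First, we attach to $x$ a word $W_{r,p}$ in a free group and a Laurent polynomial $Z(W_{r,p};u)$, and we show that
\[
\sg(x)=Z(W_{r,p};-1)
\]
(Theorem \ref{thm:sign}). This is a signed version of Gepner's residue formula \cite{Ge}; for $N=2$, compare \cite{Ma,MY}. The variable $u$ is suggested by \cite{BFM,Go}, but we use no Hodge theory.

Second, for generic $u$, we interpret $Z$ as a weighted intersection number of two subvarieties in a smooth phase space on which the modular group acts. We prove that this pairing has finite rank (Theorem \ref{thm:rank}). The main point is that, in a suitable partial compactification, the intersections at infinity contribute nothing.

Third, the expansion of $Z$ at $u=1$ gives congruences modulo powers of $2$ (Proposition \ref{prop:cong}). They determine the eigenvalues needed for Theorem \ref{thm:recip}.

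The first step is carried out in Section \ref{sec:sign}, the second in Sections \ref{sec:phase}--\ref{sec:rank}, and the third in Section \ref{sec:cong}. Section \ref{sec:proof} contains the proofs of the results stated above.

\subsection*{Notations}
\begin{itemize}
\item We fix $N\ge2$ and $g\ge2$, and put $n=N-1$ and $d=(g-1)(N^2-1)$.
\item The standard basis of $\CC^N$ is $\varepsilon_1,\dots,\varepsilon_N$, and $D=\operatorname{diag}(1,u,\dots,u^n)$.
\item The companion matrix $C$ has first row $(e_1,-e_2,\dots,(-1)^ne_N)$, ones on the subdiagonal, and zeros elsewhere. Unless stated otherwise, $e_N=1$. We give $e_k$ degree $k$ for $k\le n$.
\item $F_2$ is the free group on $X,Y$, and $\kappa=(XY)^{-1}YX$.
\end{itemize}

\section{Signatures as sums of Jacobians}\label{sec:sign}

In this section, we express the signature in terms of the matrices $C$ and $D$.

\subsection{Definition and main result}

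Let $r$ be odd and prime to $p>N$. Take a Galois conjugate of the unitary modular category of $\SU(N)$ at level $p-N$ in which $e^{\pi i/p}$ becomes $q=e^{\pi ix}$. It is a Hermitian modular category, with conjugation $f\mapsto\bar f$. We use the following standard facts \cite{We,Bl}.
\begin{itemize}
\item The simple objects $V_\lambda$ are indexed by the partitions in an $n\times(p-N)$ rectangle, and they satisfy the Pieri rule. The object $V_{(p-N)}$ is invertible, and its $n$-th power corresponds to the full rectangle.
\item The Hecke algebra, with $(T_i-q)(T_i+q^{-1})=0$ and $\bar T_i=T_i^{-1}$, acts on $V_{(1)}^{\otimes m}$.
\item For $m<p$, the symmetrizer $S_m$ has image $\Sym^m\cong V_{(m)}$, which is zero if $m>p-N$. The antisymmetrizer $A_m$ has image $\Lambda^m\cong V_{(1^m)}$, which is the unit if $m=N$ and zero if $m>N$.
\end{itemize}
As the square root of the global dimension we take the usual expression
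\[
\mathcal D=\sqrt{Np^n}\,\prod_{i=1}^n(2\sin\pi ix)^{i-N}.
\]
The TQFT space of a closed surface of genus $g$ and its Hermitian form are \cite[Chapter IV]{Tu}
\begin{equation}\label{eq:form}
\bigoplus_{\lambda_1,\dots,\lambda_g}\Hom\Bigl(\mathbf 1,\bigotimes_{i=1}^gV_{\lambda_i}\otimes V_{\lambda_i}^*\Bigr),\qquad
(f,f')=\frac{\mathcal D^{g-1}\,\bar f'f}{\prod_i\dim V_{\lambda_i}},
\end{equation}
where the sum is orthogonal. We denote its signature by $\sg(x)$. The proof below applies verbatim to the Kauffman bracket category, so for $N=2$ and $0<x<1$ this is the signature studied in \cite{MM,Mu}.

\begin{dfn}
For $W\in F_2$, put $(y_1,\dots,y_N)^T=W(C,D)\varepsilon_N$ and
\[
\mathcal A_W=\Z[u^{\pm1}][e_1,\dots,e_n]/(y_1,\dots,y_n),\qquad
J_W=\det\left(\frac{\partial(y_k/y_N)}{\partial e_l}\right)_{k,l\le n}\in\mathcal A_W.
\]
Here $y_N$ is a unit of $\mathcal A_W$ because $W(C,D)$ is invertible. If $\mathcal A_W$ is locally free of finite rank over $\Z[u^{\pm1}]$, we define
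\[
Z(W;u)=\Tr\bigl(J_W^{g-1}\bigr)\in\Z[u^{\pm1}].
\]
For any $(r,p)\in\mathcal P$ with $p>0$, we put $s_m=\lfloor mx\rfloor-\lfloor(m-1)x\rfloor$ and
\[
W_{r,p}=Y^{-1}(Y^{s_p}X)\cdots(Y^{s_2}X)(Y^{s_1}X)Y.
\]
\end{dfn}

\begin{thm}\label{thm:sign}
If $r$ is odd and $p>N$, then $\sg(r/p)=Z(W_{r,p};-1)$.
\end{thm}

\subsection{Proof}

We recall the properties of the global residue \cite{CDS}. Suppose that the leading forms of $y_1,\dots,y_n$ vanish simultaneously only at $0$. Then $\Res(f\,de/y_1\cdots y_n)$ vanishes if $\deg f<\sum_k(\deg y_k-k)$, and it depends only on the leading forms in the case of equality. The residue of $f$ times the Jacobian of the $y_k$ is the trace of $f$ on the quotient ring.

\begin{lem}\label{lem:res}
For $W=W_{r,p}$, the ring $\mathcal A_W$ is locally free of rank $\binom{p-1}{n}$. If $p\ge N$, then
\[
\Res\frac{y_N^n\,de_1\cdots de_n}{y_1\cdots y_n}=u^{\sum_{i=1}^n(N-i)\lfloor ix\rfloor}.
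\]
\end{lem}

\begin{proof}
Put $y^{(1)}=\varepsilon_1$ and $y^{(M)}=D^{s_M}Cy^{(M-1)}$. Then $y=(-u)^nD^{-1}y^{(p)}$. If $p\le n$, then $y_p$ is a unit and $\mathcal A_W=0$.

Let $p\ge N$. We have $\deg y_k^{(M)}\le M-k$, and the part of degree $M-k$ is obtained by replacing $e_N$ by $0$. If $e_m\ne0=e_{m+1}=\dots=e_N$, each step of the recursion acts invertibly on the first $m$ components. Hence, over any field and for any $u\ne0$, the leading forms of $y_1,\dots,y_n$ vanish simultaneously only at $0$. Thus $\mathcal A_W$ is finite over $\Z[u^{\pm1}]$, and all its fibres have dimension $\prod_{k\le n}(p-k)/k$. This proves the first claim.

Since $\sum_k(\deg y_k-k)=n(p-N)$, we may put $e_N=0$ in the residue. We first compute it for $y^{(p)}$. With $y'=y^{(p-1)}$, we have $y^{(p)}_{k+1}=u^{ks_p}y'_k$ and $y_1^{(p)}\equiv(-1)^{n-1}e_ny_n'$ modulo $y_1',\dots,y'_{n-1}$. By the transformation law, the residue equals
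\[
u^{s_p\binom N2}\Res\frac{(y_n')^{n-1}\,de_1\cdots de_n}{y_1'\cdots y_{n-1}'\,e_n}.
\]
The last residue is of the same kind, with $(N,p)$ replaced by $(N-1,p-1)$ and the same sequence $(s_m)$. By induction we obtain $u$ to the power
\[
\sum_{i=1}^ns_{p+1-i}\binom{N+1-i}{2}=\sum_{i=1}^n(N-i)\lceil ix\rceil,
\]
because $s_{p+1-i}=\lceil ix\rceil-\lceil(i-1)x\rceil$. Passing from $y^{(p)}$ to $y$ multiplies the residue by $u^{-\binom N2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Following \cite{DM}, we attach to an object $U$ the class $\cl U=\sum_\lambda m_\lambda\cl{V_\lambda}$, where $m_\lambda$ is the signature of $\bar f'f$ on $\Hom(V_\lambda,U)$. These classes span a $\CC$-algebra $\mathcal K$, which is commutative because the braiding is unitary. Let $\tau\colon\mathcal K\to\CC$ be the coefficient of $\cl{\mathbf1}$. Since $\tau(\cl{V_\lambda}\cl{V_\mu^*})=\delta_{\lambda\mu}\sgn\dim V_\lambda$, the element $\Omega=\sum_\lambda\sgn(\dim V_\lambda)\cl{V_\lambda}\cl{V_\lambda^*}$ satisfies $\tau(\Omega f)=\Tr f$. By \eqref{eq:form},
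\begin{equation}\label{eq:handle}
\sg(x)=\sgn(\mathcal D)^{g-1}\tau(\Omega^g)=\Tr\bigl((\sgn(\mathcal D)\,\Omega)^{g-1}\bigr).
\end{equation}

We find relations in $\mathcal K$ from the Koszul complex of Gurevich \cite{Gu}. Write $[m]=\sin(\pi mx)/\sin(\pi x)$ and fix $1\le M<p$. For $m+k=M$, let $P_k=S_m\otimes A_k$, with image $K_k=\Sym^m\otimes\Lambda^k$, and let $\partial_k=P_{k-1}P_k\colon K_k\to K_{k-1}$. Then $\partial_{k-1}\partial_k=0$. The recursions
\[
[m+1]S_{m+1}=S_m(q^{-m}+[m]T_m)S_m,\qquad[k+1]A_{k+1}=A_k(q^k-[k]T_m)A_k,
\]
in which the antisymmetrizers act on the last strands, give
\[
[m+1][k]\,\bar\partial_k\partial_k+[m][k+1]\,\partial_{k+1}\bar\partial_{k+1}=[M]P_k.
\]
Hence $K_k$ is the orthogonal sum of $I_k=\operatorname{im}\partial_{k+1}$ and $\operatorname{im}\bar\partial_k$. Moreover, $\partial_k$ maps the second summand isomorphically onto $I_{k-1}$ and multiplies the form by $[M]/([m+1][k])$. With $\epsilon_m=(-1)^{\lfloor mx\rfloor}$, we obtain
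\[
\cl{I_{k-1}}=\epsilon_M\epsilon_{M-k+1}\sgn[k]\,\bigl(\cl{K_k}-\cl{I_k}\bigr),\qquad I_0=\Sym^M,\quad I_M=0.
\]
Put $h_m=\cl{\Sym^m}$, with $h_m=0$ for $m<0$, and $E_k=\sgn([1]\cdots[k])\cl{\Lambda^k}$. Then
\begin{equation}\label{eq:rec}
h_M=\sum_{k=1}^N(-1)^{k-1}E_k\,h_{M-k}\prod_{j=1}^{k-1}\epsilon_M\epsilon_{M-j}\qquad(1\le M<p).
\end{equation}
We have $E_N=\pm1$. After multiplying $E_k$ and $h_k$ by the $k$-th power of an $N$-th root of $E_N$, we may assume that $E_N=1$.

Now put $u=-1$ and $e_k=E_k$. By \eqref{eq:rec}, we have $y_k^{(M)}=h_{M-k}\prod_{j=1}^{k-1}\epsilon_M\epsilon_{M-j}$ for $M\le p$. Thus $y_1=\dots=y_n=0$ and $y_N=\pm h_{p-N}$ in $\mathcal K$. By the Pieri rule, $\cl{V_\lambda}$ is a polynomial of degree at most $|\lambda|$ in $E_1,\dots,E_n$. Therefore $\mathcal K$ is a quotient of the fibre of $\mathcal A_{W_{r,p}}\otimes\CC$ at $u=-1$. The two algebras have the same dimension, so they coincide.

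Let $\tau'(f)=\Res(fy_N^n\,de/y_1\cdots y_n)$. For $\lambda\ne\emptyset$, the element $\cl{V_\lambda}y_N^n$ is a multiple of some $\cl{V_\mu}$ with $|\mu|<n(p-N)$, so $\tau'(\cl{V_\lambda})=0$. By Lemma \ref{lem:res}, $\tau'(1)=\sgn\mathcal D$. Hence $\tau'=\sgn(\mathcal D)\tau$. Since $\tau'(J_Wf)=\Tr f$, we obtain $J_W=\sgn(\mathcal D)\Omega$, and \eqref{eq:handle} proves the theorem.
\end{proof}

\section{Intersection numbers in the Ruijsenaars--Schneider phase space}\label{sec:phase}

In this section, we interpret $Z$ geometrically. Until the end of Section \ref{sec:rank}, $u$ is a fixed transcendental number.

\subsection{Basic facts for the phase space}

Let
\[
\cS_N=\{(X,Y,v,w)\in\GL_N^2\times\CC^N\times(\CC^N)^*\mid\kappa-u=vw\}/\GL_N
\]
be the space of Fock--Rosly \cite{FR}. By Oblomkov \cite[Section 2]{Ob}, the equations are submersive, the action is free, and $\cS_N$ is a smooth irreducible affine variety of dimension $2N$. With $v'=XYv$, the equations read
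\begin{equation}\label{eq:add}
YX-uXY=v'w.
\end{equation}
We divide the product of the Haar forms in $X,Y$ and $dv\,dw$ by the differentials of the entries of $\kappa-u-vw$ and by the Haar form of $\GL_N$. This gives a volume form $\vol_N$ on $\cS_N$.

We call two numbers \emph{separated} if their ratio is not in $\{1,u,u^{-1}\}$. Let $\mathrm{Pol}_N$ be the space of monic polynomials of degree $N$ with nonzero constant term. The characteristic polynomial of $X$ defines a map $\cS_N\to\mathrm{Pol}_N$.

Suppose that $X=\operatorname{diag}(x_1,\dots,x_N)$ with pairwise separated entries. Then $Y_{ij}=v_i'w_j/(x_j-ux_i)$, and the $x_i$ and $Y_{ii}\in\CC^\times$ are coordinates up to permutation. We call them \emph{Cauchy coordinates}. By Cauchy's determinant formula, the principal minors of $Y$ are
\begin{equation}\label{eq:cauchy}
\det Y_{II}=\prod_{i\in I}Y_{ii}\prod_{i<j\in I}\frac{(x_i-x_j)^2}{(x_i-ux_j)(x_i-u^{-1}x_j)}.
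\end{equation}
Passing to $v'$ and the equations \eqref{eq:add}, and normalizing $v_i'=1$, we find, up to nonzero constants,
\begin{equation}\label{eq:vol}
\vol_N=\frac{\prod_{i\ne j}(x_i-x_j)}{\prod_{i,j}(x_j-ux_i)}\,\frac{dx\,dw}{\det XY}=\bigwedge_id\log x_i\wedge d\log Y_{ii}.
\end{equation}

\begin{lem}\label{lem:fact}
Let $N=N_1+\dots+N_m$. Let $U\subset\prod_j\mathrm{Pol}_{N_j}$ be the open set on which roots of different factors are separated, mapped to $\mathrm{Pol}_N$ by multiplication. There is a unique isomorphism between the pullbacks of $\cS_N$ and $\prod_j\cS_{N_j}$ to $U$ that preserves the Cauchy coordinates.
\end{lem}

\begin{proof}
Over $U$, the matrix $X$ splits into blocks $X_j$. The diagonal blocks of \eqref{eq:add} are the equations of the $\cS_{N_j}$. The other blocks are linear equations which determine the off-diagonal blocks of $Y$ uniquely. By \eqref{eq:cauchy}, $\det Y$ is the product of the determinants of its diagonal blocks and a unit on $U$. This identity holds on both spaces, since the domain of the Cauchy coordinates is dense in each. So the invertibility conditions agree. Uniqueness also follows from density.
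\end{proof}

Let $S=[\cS_N/(\CC^\times)^2]$ be the orbifold quotient by the scalings of $X$ and $Y$. It has dimension $2n$, and $\vol_N$ induces a volume form $\vol$ on it. Put $\ell=\CC v$. We have a line bundle
\[
\cL=\det\Hom(\ell,\CC^N/\ell)=\det\CC^N\otimes\ell^{-N}
\]
on $S$. Its pullback to $\cS_N$ has the section $\delta_X=(v\wedge Xv\wedge\dots\wedge X^nv)\otimes v^{-N}$.

\begin{lem}\label{lem:L}
The locus $L=\{Y\ell=\ell\}\subset S$ is smooth, and $e\mapsto(C,D)$ identifies it with $[\CC^n/\mu_N]$. In this parametrization $\ell=\CC\varepsilon_N$.
\end{lem}

\begin{proof}
The image of $DC-uCD$ is $\CC\varepsilon_1=CD(\CC\varepsilon_N)$, so $(C,D)\in L$. Conversely, take a point of $L$ with values in a local $\CC$-algebra, and scale $Y$ so that $Yv=u^nv$. Since $\det\kappa=1$, we have $\kappa v=u^{-n}v$, and hence $Yv'=v'$. By \eqref{eq:add}, $YX^kv'\equiv u^kX^kv'$ modulo $v',\dots,X^{k-1}v'$.

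Over the residue field, the span of the $X^kv'$ is thus invariant under $X$ and $Y$. On the quotient we have $YX=uXY$, so taking determinants shows that the quotient is zero. Hence $v',\dots,X^nv'$ is a basis. Let $\varepsilon_k$ be the eigenvector of $Y$ with leading term $X^{k-1}v'$. Then $(Y-u^k)X\varepsilon_k$ is a multiple of $\varepsilon_1$, so $X$ is a companion matrix in this basis and $Y=D$. Finally, scaling $X$ by $t$ multiplies $e_k$ by $t^k$.
\end{proof}

By Lemma \ref{lem:L}, the derivative of $Y\ell$ identifies the normal bundle of $L$ with $\Hom(\ell,\CC^N/\ell)$. Its determinant has the form $\vol(\,\cdot\wedge\psi)$ for a nowhere vanishing section $\psi$ of $\det TL\otimes\cL$. Since units on $\CC^n$ are constant, $\psi$ is a constant multiple of $\partial_{e_1}\wedge\dots\wedge\partial_{e_n}\otimes\delta_C$. We also put
\[
\chi=\partial_{e_1}\wedge\dots\wedge\partial_{e_n}\otimes\delta_C^{-1}.
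\]
This is a section on $L$, because $\mu_N$ acts on its two factors by the same sign.

Let $H=(\CC^\times)^N/\CC^\times$. Taking for $e_1,\dots,e_N$ the elementary symmetric functions of $z\in H$ defines a finite flat map $H\to L$. Put $\partial_z=\bigwedge_{k\le n}\partial/\partial\log(z_{k+1}/z_k)$ and $\lambda=\delta_C/\prod_{i<k}(z_i-z_k)$. The Jacobian of the elementary symmetric functions is the Vandermonde determinant. Hence, up to nonzero constants,
\begin{equation}\label{eq:chipsi}
\psi=\partial_z\otimes\lambda,\qquad\chi=\frac{\partial_z\otimes\lambda^{-1}}{\prod_{i\ne k}(1-z_i/z_k)}.
\end{equation}

\subsection{The action of the modular group}

Let $\tG$ be the group of automorphisms of $F_2$ fixing $\kappa$. It contains
\[
\phi_1\colon(X,Y)\mapsto(YX,Y),\qquad\phi_2\colon(X,Y)\mapsto(X,XY).
\]
We identify the class of $Y^rX^p$ in the abelianization with $(r,p)$. By Nielsen's theorem, $\tG$ maps onto $\SL_2(\Z)$, and the kernel is generated by conjugation by $\kappa$. The images of $\phi_1,\phi_2$ are $\smat{1&1\\0&1},\smat{1&0\\1&1}$. The group $\tG$ acts on $S$ and $\cL$. It preserves $\vol$, because $\phi_1$ and $\phi_2$ preserve the Haar forms and the kernel acts trivially on $S$.

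We have
\begin{equation}\label{eq:words}
\phi_1(W_{r,p})=W_{r+p,p},\qquad\text{and}\qquad\phi_2(W_{r,p})=W_{r,p+r}\quad\text{if }r\ge0.
\end{equation}
The first identity is clear. For the second, note that the $j$-th letter $Y$ from the right in $YW_{r,p}Y^{-1}$ has $\lceil jp/r\rceil$ letters $X$ to its right. The substitution $Y\mapsto YX$ increases this number by $j$, and $\phi_2$ is this substitution followed by conjugation by $X^{-1}$.

For $\phi\in\tG$, let $L_\phi,\chi_\phi,\psi_\phi$ be the images of $L,\chi,\psi$ under $(X,Y)\mapsto(\phi^{-1}(X),\phi^{-1}(Y))$. Thus $L_\phi=\{\phi(Y)\ell=\ell\}$. If $\phi(Y)$ has class $(r,p)$, we call $r/p\in\mathbb P^1(\Q)$ the \emph{cusp} of $\phi$.

\begin{lem}\label{lem:words}
The locus $L_\phi$ depends only on the cusp of $\phi$, and so do $\chi_\phi$ and $\psi_\phi$ up to nonzero constants. If $p\ne0$, the Laurent polynomial $Z(\phi(Y);u)$ is defined, and its value at $-1$ depends only on $(r,p)$.
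\end{lem}

\begin{proof}
Since $\phi_1$ fixes $Y$, the class $(r,p)$ determines $W=\phi(Y)$ up to conjugation by powers of $\kappa$. For $p>0$, one such word is $W_{r,p}$, by \eqref{eq:words}, the Euclidean algorithm and $W_{1,1}=\phi_2(Y)$. Inverting both generators and conjugating by $(XY)^{-1}$ gives an element of $\tG$ which sends $Y$ to $Y^{-1}\kappa^{-1}$. So $W^{-1}\kappa^{-1}$ is a word for $(-r,-p)$.

As $\kappa\ell=\ell$, these changes do not affect $L_\phi$ or $\mathcal A_W$. The claim on $\chi_\phi,\psi_\phi$ follows because units on $L_\phi$ are constant. The matrix $\kappa$ acts on $T_\ell\mathbb P^n$ by $u^N$, so conjugation by $\kappa$ multiplies $J_W$ by $u^{Nn}$, which is $1$ at $u=-1$. By Lemma \ref{lem:L}, $W$ acts on $T_\ell\mathbb P^n$ with determinant $u^{-\binom N2}$ along $L_\phi$. So $W\mapsto W^{-1}\kappa^{-1}$ multiplies $J_W$ by $(-1)^nu^{\binom N2}$.
\end{proof}

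Let $\phi,\phi'$ have different cusps. In the parametrization of $L_\phi$, the equation of $L_{\phi'}$ is $W(C,D)\ell=\ell$ with $W=\phi^{-1}\phi'(Y)$. Also, $\delta_C$ is the standard trivialization of $\cL$ up to a fixed sign. By the definition of $\psi$, we have $J_W=\pm\vol(\chi_\phi\wedge\psi_{\phi'})$. Let $f_\phi\colon H\to L_\phi$ be the translate of $H\to L$. We obtain
\begin{equation}\label{eq:inter}
Z(\phi^{-1}\phi'(Y);u)=c_0\sum_{H\times_SH}\vol(\chi_\phi\wedge\psi_{\phi'})^{g-1}.
\end{equation}
Here the points of the fibre product of $f_\phi$ and $f_{\phi'}$ are counted with multiplicity, and $c_0\ne0$ depends only on $N$ and $g$.

\section{A partial compactification}\label{sec:comp}

In this section, we construct one space in which the $L_\phi$ with cusps in a fixed interval all become compact.

\subsection{Definition and main result}

For $\beta\in\CC^n$ and $1\le k\le N$, put $t_k(\beta)=\beta_1\cdots\beta_{k-1}$ and $\omega_k(\beta)=t_1(\beta)\cdots t_k(\beta)$. We identify $H$ with $(\CC^\times)^n$ by $z_k=t_k(\beta)$. Let $\overline H$ be the permutohedral variety. It is the smooth projective toric variety covered by the chart $\beta\in\CC^n$ and its translates under permutations of $z$. The maps $f_\phi$ are invariant under these permutations, so it suffices to work in one chart.

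Let $i,j\ge1$. We say that $\phi$ has \emph{type} $(i,j)$ if $\phi^{-1}$ is a product of copies of $\phi_1$ and $\phi_2$, and the words $\phi^{-1}(Y)$ and $\phi^{-1}(X)$ contain $i$ and $i+j$ letters $X$ respectively. Its cusp is then $-(i+j)/i$. Every rational number less than $-1$ arises in this way.

\begin{prop}\label{prop:comp}
There exist a smooth separated Deligne--Mumford stack $\fX\supset S$ of finite type, whose boundary is a normal crossing divisor $\fD=\sum_{k=1}^n(\mathfrak B_k+\mathfrak C_k)$ with smooth $\mathfrak B_k,\mathfrak C_k$, and an extension of $\cL$ to $\fX$, with the following properties.
\begin{enumerate}
\item The form $\vol$ generates $K_\fX(\fD)$.
\item If $\phi$ has type $(i,j)$, then $f_\phi$ extends to $\overline H\to\fX$. The pullbacks of $\mathfrak B_k$ and $\mathfrak C_k$ are the divisors of $\beta_k^i$ and $\beta_k^j$.
\item For such $\phi$, the sections $\psi_\phi$ and $\chi_\phi$ of $f_\phi^*(\Lambda^nT_\fX(-\log\fD)\otimes\cL^{\pm1})$ are regular on $\overline H$, and $\chi_\phi$ vanishes on $\overline H\smallsetminus H$.
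\end{enumerate}
\end{prop}

\subsection{Proof}

The eigenvalues of $X$ will be allowed to split into groups of different sizes. The parameters $b_kc_k$ record the ratios of these sizes, and the $b_k$ record the corresponding ratios for $Y$.

\emph{Step 1: the base.} As in Blume's toric orbifolds \cite{Blu}, let
\[
\cB=\{(a,b,c)\in\CC^N\times\CC^n\times\CC^n\mid a_N\ne0,\ (a_k,b_kc_k)\ne(0,0)\text{ for }k\le n\}.
\]
We identify its open part $\{b,c\in H\}$ with $\mathrm{Pol}_N\times H^2$ by $e_k=a_k\omega_k(bc)$. The stratum $\cB_\Sigma$ is the locus where $\{k\mid b_kc_k=0\}=\Sigma$.

For $\Sigma=\{k_1<\dots<k_{m-1}\}$, put $k_0=0$, $k_m=N$, $N_l=k_l-k_{l-1}$ and $\tau_l=t_{k_l}(bc)$. Let $U_\Sigma$ consist of the $(F_1,\dots,F_m,b,c)\in\prod_l\mathrm{Pol}_{N_l}\times\CC^{2n}$ satisfying two conditions:
\begin{itemize}
\item $b_kc_k\ne0$ for $k\notin\Sigma$;
\item for $l<l'$, each root of $F_l$ is separated from $\tau_{l'}/\tau_l$ times each root of $F_{l'}$.
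\end{itemize}
We multiply the roots of $F_l$ by $\tau_l$ and take the union over $l$. This defines a map to $\cB$, given by
\[
a_k=\sum_{i_1+\dots+i_m=k}\frac{\tau_1^{i_1}\cdots\tau_m^{i_m}}{\omega_k(bc)}\prod_le_{i_l}(F_l).
\]
The exponent of $b_{k_l}c_{k_l}$ in the fraction is $i_{l+1}+\dots+i_m-\max(0,k-k_l)\ge0$, so the map is regular. Over $\cB_\Sigma$ only one term survives: for $k_{l-1}<k\le k_l$, the coordinate $a_k$ is an invertible monomial in $b,c$ times $e_{N_1}(F_1)\cdots e_{N_{l-1}}(F_{l-1})e_{k-k_{l-1}}(F_l)$. Hence $U_\Sigma\to\cB$ is an isomorphism over $\cB_\Sigma$ and is \'etale at the points lying over it.

Near a point over $\cB_{\Sigma'}$ with $\Sigma'\subset\Sigma$, the map factors through $U_{\Sigma'}$ by multiplication of coprime polynomials, which is \'etale. So the $U_\Sigma$ form an \'etale cover of $\cB$.

\emph{Step 2: the space $\fX$.} Let $\cX_\Sigma$ be the pullback of $\prod_l\cS_{N_l}$ to $U_\Sigma$. Over $\{b,c\in H\}$, we identify it with the pullback of $\cS_N$ by applying Lemma \ref{lem:fact} to the blocks
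\begin{equation}\label{eq:blocks}
\bigl(t_{k_l}(bc)X_l,\ t_{k_l}(b)Y_l\bigr),\qquad(X_l,Y_l)\in\cS_{N_l}.
\end{equation}
Near a point over $\cB_{\Sigma'}$, Lemma \ref{lem:fact} also identifies $\cX_\Sigma$ with the pullback of $\cX_{\Sigma'}$. These identifications are compatible, as one sees in Cauchy coordinates. Two local lifts of a map to $U_{\Sigma'}$ agree near any point over $\cB_{\Sigma'}$, by Step 1. Thus the identifications over $\{b,c\in H\}$ extend to all overlaps $U_\Sigma\times_\cB U_{\Sigma''}$, and they satisfy the cocycle condition by density.

By descent we obtain an affine morphism $\cX\to\cB$ extending $\cS_N\times H^2$, and the map $(b,c)\colon\cX\to\CC^{2n}$ is smooth. The group $G=(\CC^\times)^2\times H^2$ acts by scaling $X,Y,b,c$. This action extends to $\cX$, since on each $\cX_\Sigma$ it only rescales $b$, $c$ and the $X_l,Y_l$.

The action is proper. By the valuative criterion, it suffices to consider two $\CC[[t]]$-points of $\cX$ whose generic points lie in $\cS_N\times H^2$ and differ by an element of $G(\CC((t)))$. By \eqref{eq:blocks}, the eigenvalues of $X$ have the same valuations as $t_1(bc)=1,\dots,t_N(bc)$, in increasing order. So the scalar acting on $X$ is a unit, and the valuations of the $b_kc_k$ agree at the two points. In particular the points have the same $\Sigma$. Comparing the determinants of the diagonal blocks of $Y$ shows in the same way that the scalar acting on $Y$ is a unit and that the valuations of the $b_k$ agree. Hence the element lies in $G(\CC[[t]])$.

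Thus $\fX=[\cX/G]$ is a smooth separated Deligne--Mumford stack. Put $\mathfrak B_k=\{b_k=0\}$ and $\mathfrak C_k=\{c_k=0\}$. By \eqref{eq:vol}, the form $\vol_N\wedge d\log b\wedge d\log c$ is a constant multiple of $\bigwedge_l\vol_{N_l}\wedge d\log b\wedge d\log c$ on $\cX_\Sigma$. This proves (1).

We extend $\cL$ to $\cX$ so that the semi-invariant section
\[
\delta=\delta_X\big/\omega_1(bc)\cdots\omega_n(bc)
\]
has no zero or pole along any boundary component. This extension is $G$-equivariant. If $X$ is diagonal with separated eigenvalues, then no component of $v$ vanishes, because $Y^{-1}X^{-1}-uX^{-1}Y^{-1}=vw(YX)^{-1}$ and $Y^{-1}$ has no zero row. Hence $\delta$ generates $\cL$ on $\cX_{\{1,\dots,n\}}$.

\emph{Step 3: proof of (2).} Let $\phi$ have type $(i,j)$. Then $f_\phi(\beta)=(X,Y)$ is a pair of positive words in $C,D$, with $i+j$ and $i$ letters $C$ respectively. We lift $f_\phi$ to $\cS_N\times H^2$ by $b=\beta^i$ and $c=\beta^j$. It suffices to extend this lift to $\CC^n$. Indeed, the extensions on the charts then glue, because $\overline H$ is normal and $\fX$ has finite diagonal.

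Replace $\varepsilon_k$ by $\varepsilon_k/(z_1\cdots z_{k-1})$. Then $D$ is unchanged and $C=C_0\operatorname{diag}(z)$, where $C_0$ is the companion matrix with coefficients $e_k(z)/\omega_k(\beta)$. The $k$-th coefficient is a polynomial in $\beta$, equal to $1$ on $\{\beta_k=0\}$. It is also the $k$-th leading principal minor of $C_0$.

For a positive word $W$ with $m\ge1$ letters $C$, put $M_k(W)=\Lambda^kW/\omega_k(\beta)^m$. This matrix is polynomial in $\beta$. On $\{\beta_k=0\}$, the matrix $M_k(C)$ is the coordinate projection onto $\varepsilon_1\wedge\dots\wedge\varepsilon_k$ followed by $\Lambda^kC_0$. Hence
\begin{equation}\label{eq:rankone}
\text{on }\{\beta_k=0\},\ M_k(W)\text{ has rank one and its trace is a power of }u.
\end{equation}
Since $a_k=\tr M_k(X)$ and $a_N$ is a power of $u$, the map to $\cB$ extends to $\CC^n$.

From now on, a unit means a holomorphic function that is nonzero at $\beta=0$. Near $0$, the map lifts to $U_{\{1,\dots,n\}}$, so $X$ has eigenvalues $x_k=z_k^{i+j}\cdot\text{unit}$. By \eqref{eq:rankone}, the spectral projector $\Pi_k$ of $\Lambda^kX$ for $x_1\cdots x_k$ is holomorphic at $0$, with value $M_k(X)/\tr M_k(X)$. So $\tr(\Pi_kM_k(Y))$ is a unit, with value $\tr M_k(XY)/\tr M_k(X)$. This trace is the $k$-th leading principal minor of $Y$ in the eigenbasis of $X$, divided by $\omega_k(\beta)^i$. By \eqref{eq:cauchy}, we obtain $Y_{kk}=z_k^i\cdot\text{unit}$.

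By \eqref{eq:blocks}, the map to $\cX$ is therefore regular at $0$. Every boundary divisor of $\CC^n$ passes through $0$, and $\cX\to\cB$ is affine. By Hartogs' theorem the map is regular on $\CC^n$.

\emph{Step 4: proof of (3).} Again it suffices to work near $\beta=0$. Let $W$ be a positive word with $m$ letters $C$ whose leftmost letter is $C$. Put $\nu_k(W)=\varepsilon_1\wedge W\varepsilon_1\wedge\dots\wedge W^{k-1}\varepsilon_1$. We have
\[
\nu_{k+1}(W)=\varepsilon_1\wedge(\Lambda^kW)\nu_k(W),\qquad\varepsilon_1\wedge C_0\varepsilon_1\wedge\dots\wedge C_0\varepsilon_k=\varepsilon_1\wedge\dots\wedge\varepsilon_{k+1}.
\]
By induction, $\nu_k(W)/(\omega_1\cdots\omega_{k-1})^m$ is polynomial in $\beta$, and its value at $0$ is a power of $u$ times $\varepsilon_1\wedge\dots\wedge\varepsilon_k$.

Write $X=X_0CD^l$. The matrix $CD^l$ maps $\ell$ to $\CC\varepsilon_1$ and conjugates $X$ to $X'=CD^lX_0$. Hence $\delta_X/\delta_C$ is a power of $u$ times $\nu_N(X')/\nu_N(C)=(\omega_1\cdots\omega_n)^{i+j-1}\cdot\text{unit}$. The Vandermonde determinant of $z$ is $\omega_1\cdots\omega_n\cdot\text{unit}$. Thus the section $\lambda$ in \eqref{eq:chipsi} is a unit multiple of $f_\phi^*\delta$, and it generates $f_\phi^*\cL$ near $0$.

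By (2), $f_\phi$ maps $\partial_z$ to a regular section of $f_\phi^*\Lambda^nT_\fX(-\log\fD)$. Finally, $1/\prod_{l\ne k}(1-z_l/z_k)$ is regular at $0$ and divisible by $\beta_1\cdots\beta_n$. Now (3) follows from \eqref{eq:chipsi}.\qed

\section{Finiteness of the rank}\label{sec:rank}

In this section, we prove the key property of $Z$.

\begin{thm}\label{thm:rank}
There is a constant $R$ with the following property. If $(\alpha_a)$ and $(\alpha'_b)$ are finite families in $\tG$ with no cusp in common, then the matrix $\bigl(Z(\alpha_a^{-1}\alpha'_b(Y);u)\bigr)_{a,b}$ has rank at most $R$.
\end{thm}

The boundary terms are controlled by the following lemma.

\begin{lem}\label{lem:nil}
Let $\xi,\eta$ lie in the maximal ideal of a Noetherian local ring. Suppose that $(\xi^i)=(\eta^{i'})$ and $(\xi^j)=(\eta^{j'})$ for positive integers with $ij'\ne ji'$. Then $\xi^{i+j-1}=0$ and $\eta^{i'+j'-1}=0$.
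\end{lem}

\begin{proof}
By symmetry, it suffices to treat $\xi$, and we may assume that $i'/i>j'/j$. Start with $\xi^a\eta^b$ for $(a,b)=(i+j-1,0)$. If $a\ge i$, pass to $(a-i,b+i')$; otherwise pass to $(a+j,b-j')$. We always have $0\le a\le i+j-1$. So after $\mu$ steps of the first kind and $\nu$ of the second, we have $\nu j\le\mu i$, and hence $b\ge\mu(i'-ij'/j)\ge0$. Each step therefore preserves the ideal generated by the monomial, and $b\to\infty$. Krull's intersection theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Multiplying both families on the left by one element of $\tG$, we move all cusps into $(-\infty,-1)$. By Lemma \ref{lem:words} and \eqref{eq:inter}, replacing an element by another with the same cusp only rescales a row or a column. So we may assume that all the elements have a type.

\emph{The class of the diagonal.} Write $\Omega^n$ for $\Omega^n_\fX(\log\fD)$, and put
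\[
\mathcal E=(\Omega^n\otimes\cL)^{\otimes(g-1)}\otimes\Omega^n,\qquad\mathcal E'=(\Omega^n\otimes\cL^{-1})^{\otimes(g-1)}\otimes\Omega^n(-\fD).
\]
Let $\varpi$ be the section $(\xi,\xi')\mapsto\vol(\xi\wedge\xi')$ of $\Omega^n\otimes\Omega^n$. Take an \'etale chart with coordinates $s_1,\dots,s_{2n}$. By Proposition \ref{prop:comp} (1), $\varpi^{\otimes g}\cdot(ds_1\wedge\dots\wedge ds_{2n}/\vol)$ is a section of $\mathcal E\otimes\mathcal E'$. Extend it from the diagonal to a local section $\vartheta$ of $\mathcal E\boxtimes\mathcal E'$, and form the local cohomology class
\begin{equation}\label{eq:frac}
\begin{bmatrix}\vartheta\\ s_1-s_1',\ \dots,\ s_{2n}-s_{2n}'\end{bmatrix}.
\end{equation}
At orbifold points we sum over the finitely many branches of the diagonal. By the transformation law, the class is independent of the choices. The local cohomology sheaves along the diagonal vanish in degrees less than $2n$. So these classes glue to a class with support in the diagonal, and we obtain
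\[
\Theta\in H^{2n}(\fX\times\fX,\mathcal E\boxtimes\mathcal E').
\]

Let $\phi,\phi'$ have types $(i,j),(i',j')$. We contract the first $g-1$ factors with $\chi_\phi$ or $\psi_{\phi'}$, and pull back the last factor as a differential form. By Proposition \ref{prop:comp}, this gives regular maps
\[
f_\phi^*\mathcal E\to K_{\overline H},\qquad f_{\phi'}^*\mathcal E'\to K_{\overline H}.
\]
In the first map, the logarithmic poles are cancelled by $\chi_\phi$, since $g\ge2$. In the second they are cancelled by the twist by $-\fD$, and the image is divisible by $\prod_k(\beta_k')^{i'+j'-1}$. Thus $\Theta$ pulls back to a number
\[
I(\phi,\phi')\in H^{2n}(\overline H\times\overline H,K_{\overline H\times\overline H})=\CC.
\]

Since $\fX$ is separated and of finite type, its coherent cohomology is computed by the \v Cech complex of an affine \'etale cover. So the K\"unneth formula holds, and the component of $\Theta$ in $H^n(\mathcal E)\otimes H^n(\mathcal E')$ is a finite sum $\sum_{l=1}^R\theta_l\otimes\theta_l'$. The other components pull back to zero because $\dim\overline H=n$. Hence $I(\phi,\phi')$ is a sum of $R$ products of a function of $\phi$ and a function of $\phi'$. It remains to compare $I(\phi,\phi')$ with \eqref{eq:inter} when the cusps differ, that is, when $ij'\ne ji'$.

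\emph{The boundary.} Consider a boundary point of $\overline H\times\overline H$ lying over a branch of the diagonal. By Proposition \ref{prop:comp} (2), $\beta_k$ and $\beta_k'$ vanish there for the same nonempty set $\Sigma$ of indices $k$. For $k\in\Sigma$, the ideal generated by the denominators in \eqref{eq:frac} contains
\[
\beta_k^i-\text{unit}\cdot(\beta_k')^{i'},\qquad\beta_k^j-\text{unit}\cdot(\beta_k')^{j'}.
\]
By Lemma \ref{lem:nil}, it contains $\beta_k^{i+j-1}$ and $(\beta_k')^{i'+j'-1}$. This has two consequences. First, each connected component of the preimage of the diagonal lies in a single torus orbit. Being projective, it is a point. So $I(\phi,\phi')$ is a finite sum of Grothendieck residues \cite[Chapter 5]{GH}. Second, at a boundary point the numerator lies in the ideal of the denominators, so the residue is zero.

\emph{The interior.} At a point of $H\times H$, the numerator is congruent modulo the denominators to $(-1)^n\vol(\chi_\phi\wedge\psi_{\phi'})^{g-1}$ times their Jacobian. The residue is therefore the value of this function times the intersection multiplicity. By \eqref{eq:inter}, we conclude that $Z(\phi^{-1}\phi'(Y);u)=(-1)^nc_0I(\phi,\phi')$.
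\end{proof}

\section{Expansion at $u=1$}\label{sec:cong}

In this section, $u$ is again a variable. We fix coprime integers $r,p>0$, put $P=p+jr$, and denote by $\Delta$ the forward difference operator in $j$.

\begin{prop}\label{prop:cong}
For each $k\ge0$ and all sufficiently large $j$, the Laurent polynomial $\Delta^{k+d+n}Z(W_{r,P};u)$ is divisible by $(u-1)^k$ in $\Z[u^{\pm1}]$.
\end{prop}

We need a simple case of the iterated residue method of Szenes \cite{Sz}. Put $\zeta_N=1$, and let $\sum_\zeta$ denote the sum over the $P$-th roots of unity $\zeta_1,\dots,\zeta_n$ such that $\zeta_1,\dots,\zeta_N$ are distinct.

\begin{lem}\label{lem:sum}
Let $Q$ be a polynomial in the $\zeta_i^{\pm1}$ and the $(\zeta_i^r-\zeta_l^r)^{-1}$ with $i\ne l$. Then $\sum_\zeta Q$ is a polynomial in $P$ for large $j$.
\end{lem}

\begin{proof}
The sum over $\zeta_1$ is minus the sum of the residues of $PQ\,d\zeta_1/(\zeta_1(\zeta_1^P-1))$ at $0$, at $\infty$, and at the points $\mu\zeta_l$ with $\mu^r=1$ and $l\ge2$. These points are distinct because $r$ is prime to $P$. For large $P$, the residue at $\infty$ vanishes, and the residue at $0$ is $-P$ times the constant term of $Q$. For $\zeta_1=\mu\zeta_le^t$, we have $\zeta_1^P=\mu^pe^{Pt}$. So every residue is a polynomial in $P$ whose coefficients are functions of the same kind in $\zeta_2,\dots,\zeta_n$. We conclude by induction on the number of variables.
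\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cong}]
Suppose that $C$ has distinct eigenvalues $z_1,\dots,z_N$. We scale its eigenvectors $(z_i^n,\dots,z_i,1)^T$ so that their sum is $\varepsilon_N$. By Lagrange interpolation, $D$ has the following entries in this basis:
\[
D_{il}=\prod_{m\ne i}(u-z_l/z_m)\Big/\prod_{m\ne l}(1-z_l/z_m).
\]
Thus $D$ is a polynomial in the quantities $(u-1)/(1-z_l/z_m)$, with the identity as constant term. By \eqref{eq:words}, $W_{r,P}(C,D)=W_{r,p}(C,C^jD)$ is a fixed positive word in $C$, $C^j$ and $D$. Let $w$ be the image of $(1,\dots,1)^T$ under it. The change of variables used in \eqref{eq:chipsi} gives
\begin{equation}\label{eq:Jz}
J_{W_{r,P}}=\frac{c_N}{\prod_{i\ne l}(1-z_i/z_l)}\det\left(\frac{\partial\log(w_i/w_N)}{\partial\log z_l}\right)_{i,l\le n}
\end{equation}
at the solutions of $w_1=\dots=w_N$. Here we normalize $z_N=1$, and $c_N$ depends only on $N$.

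At $u=1$, the points $z=\zeta^r$, with $\zeta$ as in Lemma \ref{lem:sum}, are solutions. They account for $\frac N{N!}(P-1)\cdots(P-n)=\binom{P-1}n$ values of $e$. By Lemma \ref{lem:res}, these are all the solutions and they are simple. To follow them for $u$ near $1$, put
\[
z=\zeta^re^{\xi/P},\quad\xi_N=0,\qquad h=P(u-1),\qquad\theta_{il}=\frac1{P(1-\zeta_i^r/\zeta_l^r)}.
\]
Let $\mathcal R$ be the algebra of rational functions of $\zeta$ and $P$ generated by the $\zeta_i^{\pm1}$, the $\theta_{il}$ and $P^{-1}$. Then
\[
z^j=\zeta^{-p}e^{(1-p/P)\xi/r},\qquad
\frac1{1-z_i/z_l}=P\theta_{il}\sum_{m\ge0}\Bigl(\theta_{il}\,\zeta_i^r\zeta_l^{-r}\,P\bigl(e^{(\xi_i-\xi_l)/P}-1\bigr)\Bigr)^m.
\]
Hence $w_i\in\mathcal R[[h,\xi]]$, and $w_i=e^{\xi_i}$ at $h=0$. By the formal implicit function theorem, the solution satisfies $\xi_i\in h\mathcal R[[h]]$. By \eqref{eq:Jz}, the value of $J_{W_{r,P}}$ there lies in $P^{N^2-1}\mathcal R[[h]]$.

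The coefficient of $(u-1)^m$ in $Z(W_{r,P};u)$ is therefore $P^{m+d}\sum_\zeta Q_m$ for some $Q_m\in\mathcal R$. By Lemma \ref{lem:sum}, it is a Laurent polynomial in $P$ for large $j$. It is $O(P^{m+d+n})$, because $|\theta_{il}|\le1/4$ at every point of the sum. For $m<k$, its difference of order $k+d+n$ thus tends to $0$. This difference is an integer, so it vanishes for large $j$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $(r,p)\in\mathcal P$ with $p\ne0$, let $F(r,p)\in\Z$ be the value $Z(\phi(Y);-1)$ from Lemma \ref{lem:words}. The minors in Theorem \ref{thm:rank} are integral Laurent polynomials evaluated at a transcendental number, so the rank bound also holds at $u=-1$. Thus the matrices
\[
F(A,\Xi)=(F(\alpha\xi))_{\alpha\in A,\,\xi\in\Xi},\qquad A\subset\SL_2(\Z),\ \Xi\subset\mathcal P\text{ finite},
\]
have bounded rank whenever all their entries are defined. Let $R$ now denote the maximal rank. We call $(A,\Xi)$ a \emph{frame} if $F(A,\Xi)$ is invertible of size $R$. Then $(A\gamma^{-1},\gamma\Xi)$ is also a frame, for every $\gamma\in\SL_2(\Z)$. Since $\SL_2(\Z)$ is Zariski dense in $\SL_2$, we can choose $\gamma$ so that all pairings of this frame with any given finite sets are defined.

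For arbitrary $\alpha$ and $\xi$, choose such a frame and put
\[
B(\alpha,\xi)=F(\alpha,\Xi)F(A,\Xi)^{-1}F(A,\xi).
\]
By maximality of $R$, this equals $F(\alpha\xi)$ when the latter is defined. It is independent of the frame. Indeed, by comparison with a third frame, it suffices to consider a second frame $(A',\Xi')$ for which $F(A,\Xi')$ is defined. In that case independence follows from
\[
F(\alpha,\Xi')=F(\alpha,\Xi)F(A,\Xi)^{-1}F(A,\Xi'),\qquad F(A,\xi)=F(A,\Xi')F(A',\Xi')^{-1}F(A',\xi).
\]
It follows that $B(\alpha\gamma^{-1},\gamma\xi)=B(\alpha,\xi)$. Hence $B(\alpha,\xi)=\overline F(\alpha\xi)$ for an extension $\overline F\colon\mathcal P\to\Q$ of $F$.

Every finite submatrix of $B$ can be computed with a single frame, so it has rank at most $R$. The translates of $\overline F$ therefore span a space of dimension $R$. Take for $\Phi$ a basis of this space beginning with $\overline F$, and for $\rho$ the action by translation. Theorem \ref{thm:sign} identifies the first component with the signature.
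\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recip}]
Put $U=\smat{1&0\\1&1}$ and $\sigma_j=\sg(r/(p+jr))$ for $j\ge0$. By Theorem \ref{thm:main}, we have $\sigma_j=\sum_\zeta Q_\zeta(j)\zeta^j$, with nonzero polynomials $Q_\zeta$ and eigenvalues $\zeta$ of $\rho(U)$. Since $\sigma_j\in\Z$, Fatou's lemma shows that these $\zeta$ are the roots of a monic integral polynomial. The Verlinde dimension is a polynomial of degree $d$ in the level, so $\sigma_j=O(j^d)$. Hence $|\zeta|\le1$. By Kronecker's theorem each $\zeta$ is a root of unity, and then $\deg Q_\zeta\le d$.

By Theorem \ref{thm:sign} and Proposition \ref{prop:cong}, the integer $\Delta^{k+d+n}\sigma_j$ is divisible by $2^k$ for large $j$. Fix $\zeta$. Some polynomial in the shift operator, with algebraic integers as coefficients, sends $\sigma_j$ to $a\zeta^j$ with $a\ne0$. So $a(\zeta-1)^{k+d+n}/2^k$ is an algebraic integer for every $k$, and hence so is $(\zeta-1)/2$. If $\zeta\ne\pm1$, all its conjugates would have absolute value strictly between $0$ and $1$, which is impossible.

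Thus $\sigma_{2j}=\sg(x/(2jx+1))$ is a polynomial of degree at most $d$ in $j\ge0$, which proves the identity. For $r=1$, it is the Verlinde dimension and has degree exactly $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) We have $(r,p)+2j(r',p')=\gamma^{2j}(r,p)$ for a conjugate $\gamma$ of $U^{\pm1}$. The first paragraph of the preceding proof applies to the signatures along this sequence. It suffices to take for $m$ an even common multiple of the orders of the roots of unity among the eigenvalues of $\rho(U)$.

(2) The Euclidean algorithm obtains $(r,p)$ from a basis vector by applying powers of $U$ and $U^T$. The exponents $a_l\ge1$ satisfy $\sum_l(1+\log a_l)=O(\log p)$. We compute the corresponding powers of $\rho(U)$ and $\rho(U^T)$ by repeated squaring.
\end{proof}

\end{document}
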